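\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Aut}{\mathrm{Aut}}

\title[Algebraic approximations of K\"ahler threefolds]{A short construction of algebraic approximations of K\"ahler threefolds of Kodaira dimension 0 or 1}
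\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of H.-Y.~Lin's theorem that a compact K\"ahler threefold of Kodaira dimension $0$ or $1$ can be approximated by projective manifolds. We prove it in its strong form: every minimal model has a locally trivial algebraic approximation which is trivial near each curve. The structure of the minimal model is read off from its holomorphic $2$-forms, and the approximation is one of three explicit families.
\end{abstract}

\maketitle

\section{Introduction}

By Kodaira's embedding theorem, a compact K\"ahler manifold is projective as soon as one of its K\"ahler classes is rational. Since rational classes are dense in real cohomology, one may hope to reach this situation by a slight change of the complex structure.

\begin{prob}[Kodaira problem]
Which compact K\"ahler manifolds have arbitrarily small projective deformations?
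\end{prob}

All surfaces do, by Kodaira~\cite{Ko}; see also Buchdahl~\cite{Bu}. Voisin~\cite{V1} found manifolds which do not in every dimension $\ge 4$. In dimension $3$, after work of Graf~\cite{Gr} on minimal models with $\kappa=0$, Lin settled the cases $\kappa=0,1$ in~\cite{L1} and the general case in~\cite{L3}.

The purpose of this article is to give a simpler proof of the two main theorems of~\cite{L1}. The terminology is explained in Section~\ref{ssec-term}.

\begin{thm}\label{thm-pair}
Let $M$ be a compact K\"ahler threefold with $\kappa(M)\in\{0,1\}$. Then $M$ has a $\bQ$-factorial terminal bimeromorphic model $X$ admitting an algebraic approximation which is locally trivial, and $C$-locally trivial for every closed analytic subset $C\subset X$ of dimension $\le 1$. One can take for $X$ any minimal model of $M$.
\end{thm}

This is slightly more precise than the statement in~\cite{L1}, where the model is specially chosen and the deformation may depend on $C$. Triviality near curves is what allows one to return from $X$ to $M$.

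\begin{thm}\label{thm-main}
A compact K\"ahler manifold $M$ of dimension $3$ with $\kappa(M)\in\{0,1\}$ has a deformation whose projective fibers accumulate at $M$.
\end{thm}

The proofs in~\cite{L1} and~\cite{L3} rest on the approximation theorem for abelian fibrations over a curve~\cite{L2}, which requires Zucker's Hodge theory and compactified Jacobian fibrations. They also use Claudon's work on torus fibrations~\cite{Cl} and structure theorems for non-algebraic threefolds. Hacon and Wang~\cite{HW} recently constructed locally trivial algebraic approximations of minimal K\"ahler varieties of any dimension, by means of Takegoshi's theorems and formal Poisson deformations. Their theorem asserts triviality near points, whereas we need it near curves.

None of these results is used here. As in~\cite{L1}, we start from the existence of minimal models and from abundance; the other results that we quote are classical. The proof is shortened in three places.

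\begin{enumerate}[i)]
\item To deform a fibration, we reglue finitely many \emph{smooth} fibers by the flows of vector fields with a simple pole. Green's density criterion then reduces to Cauchy's formula, and the singular fibers play no role.
\item If a $2$-form is non-zero on the fibers of the canonical fibration, then the divergence of $\int|dz/z|^2$ shows that the fibration becomes a flat bundle after a base change.
\item Three-dimensional tori and $2$-torus bundles are treated together, by linear algebra.
\end{enumerate}

Several ideas come from earlier work. Twisting a fibration by translations goes back to Kodaira and underlies~\cite{Cl,L2}. Flows of vertical vector fields are combined with contraction against a K\"ahler class in~\cite{HW}, which is the work closest to i). Concentrating the cocycle at a few points imitates Schiffer's variations of a Riemann surface. The descriptions in Section~\ref{sec-bim} are essentially known: see~\cite{Gr} for $\kappa=0$, and~\cite[Theorem 4.2]{CP} (projective case) and~\cite{L1} (up to bimeromorphic equivalence) for $\kappa=1$. We give direct proofs of them. The reductions in Section~\ref{sec-def} follow~\cite{L1}, and are reproved in a few lines.

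Section~\ref{sec-def} collects general facts on deformations. In Section~\ref{sec-bim} we divide the non-algebraic minimal models into three types, and in Section~\ref{sec-approx} we construct an approximation for each type. The two theorems are deduced in Section~\ref{sec-concl}.

\section{Deformations}\label{sec-def}

\subsection{Terminology}\label{ssec-term}

A \emph{deformation} of a compact complex variety $X$ is a proper flat map $\pi:\cX\to\Delta$ with $\cX_0=X$. Here $\Delta\subset\bC^r$ is a ball centered at $0$, which we shrink whenever necessary. It is an \emph{algebraic approximation} if $\cX_{t_i}$ is algebraic, that is, Moishezon, for some sequence $t_i\to0$ (see Remark~\ref{rem-proj} for projectivity). If a finite group $G$ acts on $X$, the deformation is \emph{$G$-equivariant} if the action extends to $\cX$ over $\Delta$. A \emph{fibration} is a proper surjective map with connected fibers.

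Let $C\subset X$ be compact. The deformation is \emph{$C$-locally trivial} if, after shrinking $\Delta$, the inclusion of some open neighborhood $U$ of $C$ in $X$ extends to an open embedding $U\times\Delta\hookrightarrow\cX$ over $\Delta$. When $C$ is analytic, the image of $C\times\Delta$ makes $\cX$ a $C$-locally trivial deformation of the pair $(X,C)$ in the sense of~\cite{L1}.

We say that $\pi$ is \emph{trivial along curves} if it is $C$-locally trivial for every closed analytic subset $C$ of dimension $\le1$. If $X$ has isolated singularities, such a deformation is also \emph{locally trivial} after shrinking $\Delta$, which means that it is a product near every point of $\cX$. Indeed, we can take $C=\mathrm{Sing}(X)$, and a flat map is smooth near the smooth points of a fiber.

\subsection{Two classical results}

\begin{thm}[{Green's criterion~\cite[Proposition 5.20]{V2}, \cite[Proposition 1]{Bu}}]\label{thm-green}
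Let $\cY\to\Delta$ be a deformation of a compact K\"ahler manifold $(Y,\omega)$. Suppose that the Kodaira--Spencer map followed by contraction with $[\omega]$,
$$T_0\Delta\to H^1(Y,T_Y)\to H^2(Y,\cO_Y),$$
is surjective. Then $\cY\to\Delta$ is an algebraic approximation.
\end{thm}

\begin{thm}[{\cite[Theorem 2.1]{Ra}, \cite[11.4]{KM1}}]\label{thm-down}
Let $\eta:Z\to Z'$ be a morphism of compact complex varieties with $\eta_*\cO_Z=\cO_{Z'}$ and $R^1\eta_*\cO_Z=0$. For every deformation $\cZ\to\Delta$ of $Z$, there exist, after shrinking $\Delta$, a deformation $\cZ'\to\Delta$ of $Z'$ and a morphism $\cZ\to\cZ'$ over $\Delta$ extending $\eta$.
\end{thm}

\subsection{Bimeromorphic transformations and finite quotients}

\begin{lem}\label{lem-bim}
Let $M$ be a compact K\"ahler manifold bimeromorphic to a normal compact threefold $X$. If $X$ has an algebraic approximation $\cX\to\Delta$ which is trivial along curves, then $M$ has a deformation whose projective fibers accumulate at $M$.
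\end{lem}

\begin{proof}
Choose a compact manifold $Z$ with bimeromorphic morphisms $\eta:Z\to M$ and $\nu:Z\to X$. As $X$ is normal, $\nu$ is an isomorphism over the complement of an analytic set $C$ of dimension $\le1$. Let $U\times\Delta\subset\cX$ be a trivialization near $C$. Glue $\nu^{-1}(U)\times\Delta$ to $\cX\setminus(C\times\Delta)$ along $(U\setminus C)\times\Delta$. We obtain a deformation $\cZ$ of $Z$ with a proper map $\cZ\to\cX$ which is bimeromorphic on each fiber.

Since $M$ is smooth, Theorem~\ref{thm-down} applies to $\eta$ and gives a deformation $\cM$ of $M$ with a map $\cZ\to\cM$. For small $t$, the map $\cZ_t\to\cM_t$ is a holomorphic map of degree one between compact manifolds, hence bimeromorphic, and $\cM_t$ is K\"ahler. If $\cX_t$ is algebraic, then $\cM_t$ is K\"ahler and Moishezon, hence projective.
\end{proof}

\begin{lem}\label{lem-flow}
Let $\cY\to\Delta$ be a deformation of a compact complex manifold $Y$.
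\begin{enumerate}[i)]
\item For a compact set $C\subset Y$, the deformation is $C$-locally trivial if and only if each $\partial/\partial t_j$ lifts to a holomorphic vector field near $C$ in $\cY$. In particular, for a finite disjoint union of compact sets, this property can be checked on each of them.
\item Let $G$ be a finite group. If $\cY$ is a $G$-equivariant algebraic approximation which is trivial along curves, then $\cY/G$ is an algebraic approximation of $Y/G$ which is trivial along curves.
\end{enumerate}
\end{lem}

\begin{proof}
A trivialization provides lifts. Conversely, given lifts $\xi_1,\dots,\xi_r$, the map
\begin{equation}\label{eq-flow}
(y,t)\mapsto \exp(t_1\xi_1)\circ\dots\circ\exp(t_r\xi_r)(y)
\end{equation}
is defined for $y\in Y$ near $C$ and $t$ small. It lies over $\Delta$ and is injective, so it is an open embedding. This proves i).

Taking $G$-invariants preserves flatness and commutes with restriction to fibers, so $\cY/G$ is a deformation with fibers $\cY_t/G$. Let $C\subset Y$ be the preimage of an analytic subset of $Y/G$ of dimension $\le1$. Choose lifts $\xi_j$ near $C$ and average them over $G$. Then~\eqref{eq-flow} is $G$-equivariant on a $G$-stable neighborhood of $C$, and descends to the quotient.
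\end{proof}

\section{Minimal models of non-algebraic K\"ahler threefolds}\label{sec-bim}

A \emph{minimal model} is a normal $\bQ$-factorial compact K\"ahler variety with terminal singularities and nef canonical class.

\begin{thm}[{\cite{HP}, \cite{CHP}, \cite{DO}}]\label{thm-mmp}
A compact K\"ahler threefold with $\kappa\ge0$ is bimeromorphic to a minimal model. For every three-dimensional minimal model $X$, some positive multiple $mK_X$ is a globally generated line bundle.
\end{thm}

In this section, $X$ is a non-algebraic minimal model of dimension $3$ with $\kappa(X)\in\{0,1\}$. Recall that terminal threefold singularities are isolated, rational and Cohen--Macaulay~\cite[Chapter 5]{KM2}, and that a finite cover of a compact K\"ahler space is K\"ahler~\cite{Va}.

Fix a K\"ahler resolution $\hat X\to X$ which is an isomorphism over $X_\reg$. By a \emph{$2$-form on $X$} we mean an element of $H^0(\hat X,\Omega^2_{\hat X})$. Non-zero $2$-forms exist by Kodaira's embedding theorem. For a fibration $f:X\to B$ onto a smooth curve, $B^\circ$ denotes the cofinite set of points $b$ such that $X$ is smooth and $f$ is submersive along $X_b=f^{-1}(b)$. Local functions on $B$ are identified with their pullbacks.

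\begin{pro}\label{pro-types}
The variety $X$ is of at least one of the following types, where $G$ denotes a finite group.
\begin{enumerate}
\item[\textup{(A)}] There is a fibration $f:X\to B$ onto a smooth curve which contracts every curve of $X$ and has the following property. For each $2$-form $\sigma\neq0$ on $X$, there are infinitely many $b\in B^\circ$ such that, for a coordinate $z$ centered at $b$, some holomorphic vector field $v$ defined near $X_b$ satisfies
\begin{equation}\label{eq-ham}
\iota_v\sigma=dz .
\end{equation}
\item[\textup{(B)}] $X=(S\times B')/G$, where $S$ is a K3 surface of algebraic dimension $0$ and $B'$ is a smooth projective curve. The action is diagonal and preserves the symplectic form of $S$.
\item[\textup{(C)}] $X=(T\times_JB')/G$, where $T$ is a complex torus, $J$ is an abelian variety which is the quotient of $T$ by a subtorus, and $B'$ is a point or a smooth projective curve mapping to $J$. The action comes from actions on $T$, $J$ and $B'$ by biholomorphisms commuting with the two maps to $J$.
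\end{enumerate}
\end{pro}

The following observation removes the singularities both for $\kappa=0$ and for $\kappa=1$.

\begin{lem}\label{lem-smooth}
Let $W$ be a normal complex space of dimension $3$ which is smooth outside a finite set $P$. Let $w$ be a holomorphic function on $W$, and $\sigma$ a holomorphic $2$-form on $W\setminus P$ such that $\sigma\wedge dw$ has no zero. Then $W$ is smooth, $\sigma$ extends to $W$, and $\sigma\wedge dw$ has no zero on $W$.
\end{lem}

\begin{proof}
Define a vector field $\xi$ on $W\setminus P$ by $\iota_\xi(\sigma\wedge dw)=\sigma$. Wedging with $dw$ gives $\xi(w)=1$. By normality, $\xi$ extends to a derivation of $\cO_W$, which has a local flow~\cite{Ka}. This flow preserves the finite set $\mathrm{Sing}(W)$, so fixes it pointwise. But it has no fixed point, since $\xi(w)=1$. Hence $W$ is smooth. The rest follows from Hartogs' theorem.
\end{proof}

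We begin with Kodaira dimension $0$.

\begin{lem}\label{lem-k0}
If $\kappa(X)=0$, then $X$ is a finite quotient of a $3$-torus, or of the product of a K3 surface and an elliptic curve.
\end{lem}

\begin{proof}
By Theorem~\ref{thm-mmp}, $K_X$ is torsion. Let $W\to X$ be the index one cover. It is cyclic, and $W$ is terminal with trivial canonical sheaf~\cite[5.19--5.21]{KM2}. Let $\mu:\hat W\to W$ be a K\"ahler resolution. By Serre duality, the cup product
$$H^2(W,\cO_W)\times H^1(W,\cO_W)\to H^3(W,\cO_W)\simeq\bC$$
is a perfect pairing. The same holds on $\hat W$, because the singularities are rational. As $\hat W$ is not projective, it carries a holomorphic $2$-form $\sigma\ne0$. Conjugating the pairing, we find a holomorphic $1$-form $\alpha$ on $\hat W$ with $\sigma\wedge\alpha\neq0$. Since $K_W$ is trivial, $\sigma\wedge\alpha$ has no zero on $W_\reg$.

The exponential sequence embeds $R^1\mu_*\bZ$ in $R^1\mu_*\cO_{\hat W}=0$. So near any point of $W$, the closed form $\alpha$ is the differential of a holomorphic function. By Lemma~\ref{lem-smooth}, $W$ is smooth.

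By the Beauville--Bogomolov theorem~\cite{Be}, some finite \'etale cover $Y$ of $W$ is a torus, the product of a K3 surface and an elliptic curve, or a threefold with $h^{2,0}=0$. The form $\sigma$ excludes the last case. Write $X$ as the quotient of the universal cover of $W$ by the group $\Gamma$ of all lifts of elements of $\mathrm{Gal}(W/X)$. Replacing the finite index subgroup $\pi_1(Y)\subset\Gamma$ by the intersection of its conjugates makes $Y\to X$ Galois, and $Y$ remains of the same kind.
\end{proof}

Now let $\kappa(X)=1$. Theorem~\ref{thm-mmp} provides the canonical fibration $f:X\to B$ onto a smooth curve, and $mK_X$ is the pullback of a line bundle on $B$. For $b\in B^\circ$, the K\"ahler surface $X_b$ has torsion canonical bundle. So it is a K3 surface, an Enriques surface, a torus or a bielliptic surface~\cite{BHPV}.

\begin{lem}\label{lem-vert}
If every $2$-form on $X$ restricts to zero on $X_b$ for every $b\in B^\circ$, then $X$ is of type \textup{(A)}.
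\end{lem}

\begin{proof}
A rational class on $\hat X$ close to a K\"ahler class restricts on $X_b$ to a class of positive square, which is of type $(1,1)$ by assumption. So $X_b$ is projective for $b\in B^\circ$. If a curve dominated $B$, any two general points of $\hat X$ would therefore lie on a connected compact curve. By Campana's criterion~\cite[p.~212]{Ca}, a compact K\"ahler manifold with this property is projective. Hence $f$ contracts every curve.

Let $\sigma\ne0$ be a $2$-form. Over a coordinate disc in $B^\circ$ we have $\sigma=\alpha\wedge dz$, where $\alpha$ is a relative holomorphic $1$-form. For $b$ outside a discrete subset of the disc, $\alpha|_{X_b}\neq0$, and every holomorphic vector field on $X_b$ extends to a vertical one near $X_b$ by Grauert's base change theorem. Such a fiber is a torus or a bielliptic surface. On these surfaces, every non-zero holomorphic $1$-form pairs non-trivially with some holomorphic vector field. We thus obtain a vertical field $v$ near $X_b$ such that the function $\alpha(v)$, which is constant on the fibers, is non-zero on $X_b$. Then $v/\alpha(v)$ solves~\eqref{eq-ham}.
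\end{proof}

\begin{lem}\label{lem-flat}
Suppose that some $2$-form $\sigma$ has non-zero restriction to a fiber over $B^\circ$. Then there is a finite Galois cover $B'\to B$ such that the normalization $Y$ of $X\times_BB'$ is a flat bundle
$$Y=(F\times\widetilde{B'})/\pi_1(B').$$
Here $\widetilde{B'}$ is the universal cover, $F$ is a K3 surface or a $2$-torus, and $\pi_1(B')$ acts on $F$ through the identity component $\Aut^0(F)$.
\end{lem}

\begin{proof}
As $\sigma$ is closed, the integral $\int_{X_b}\sigma\wedge\bar\sigma$ is independent of $b\in B^\circ$, and it is positive. So all these fibers are K3 surfaces or tori, and $\sigma$ is symplectic on them.

Fix any $b\in B$, and a small disc $D$ with coordinate $z$ centered at $b$. Write $f^*b=\sum m_iE_i$, and set $\theta=\sigma\wedge dz/z$. The bundle $mK_X$ is trivial over $D$, and holomorphic functions on $f^{-1}(D)$ come from $D$. So the divisor of $(\sigma\wedge dz)^{\otimes m}$ is a multiple of $f^*b$, and
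$$\mathrm{div}(\theta)=-c\sum m_iE_i\qquad\text{for some }c\in\bQ .$$
Each $cm_i$ is an integer, and $cm_i\le1$ because $dz/z$ has only simple poles.

If $c\le0$, then $\theta$ is holomorphic on $f^{-1}(D)_\reg$. As $X$ is terminal, it extends holomorphically to the resolution, so it is square integrable near $X_b$. But by Fubini's theorem, the square of its $L^2$ norm over $\{|z|<\varepsilon\}$ is a positive multiple of
$$\int_{0<|z|<\varepsilon}\frac{i\,dz\wedge d\bar z}{|z|^2}=\infty .$$
Hence $c>0$, which forces $cm_i=1$ for all $i$. In other words, the $m_i$ are all equal to one integer $k=k_b$, and $\mathrm{div}(\theta)=-\sum E_i$.

Let $W$ be the normalization of the base change of $f^{-1}(D)$ by $z=w^k$. Near a point of $X_b\cap X_\reg$ we can write $z=s^k$, where $s$ is a reduced equation of $\sum E_i$. Over this neighborhood, $W$ is the disjoint union of the sheets $w=\zeta s$ with $\zeta^k=1$. So $W$ is \'etale over $X_\reg$, and $\sigma\wedge dw=w\theta/k$ has no zero over $X_\reg$. By Lemma~\ref{lem-smooth}, $W$ is smooth, $w$ is a submersion, and $\sigma$ is symplectic on all its fibers.

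Choose a finite Galois cover $B'\to B$ whose ramification indices over each $b\notin B^\circ$ are divisible by $k_b$. For instance, adjoin for each such $b$ a $k_b$-th root of a meromorphic function with a simple zero at $b$, and take the Galois closure. Locally over $B'$, the variety $Y$ is a base change of one of the families $W$. Thus $Y\to B'$ is a proper submersion, and the kernel of the pullback of $\sigma$ is a holomorphic line field transverse to the fibers. Its leaves make $Y$ a flat bundle, with monodromy $\pi_1(B')\to\Aut(F)$.

The monodromy fixes the restriction to $F$ of a K\"ahler class of $Y$. The stabilizer of a K\"ahler class in $\Aut(F)$ contains $\Aut^0(F)$ with finite index~\cite[Proposition 2.2]{Li}. So the monodromy lies in $\Aut^0(F)$ after a further finite base change, which we may take Galois over $B$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro-types}]
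By Lemma~\ref{lem-vert}, we may assume that $X=Y/G$ with $Y$ given by Lemma~\ref{lem-k0} or Lemma~\ref{lem-flat}; in the latter case $G=\mathrm{Gal}(B'/B)$. If $Y$ is a torus, then $X$ is of type (C), with $J$ and $B'$ points.

Suppose that $Y\to B'$ is a flat bundle whose fiber $F$ is a torus. Its monodromy is a homomorphism $H_1(B',\bZ)\to\Aut^0(F)=F$. Write the Jacobian of $B'$ as $J=U/H_1(B',\bZ)$, where $U=H^0(B',K_{B'})^\vee$, and consider the torus $T=(F\times U)/H_1(B',\bZ)$. Then $T/F=J$ and $Y=T\times_JB'$. The homotopy sequences of the $F$-bundles $Y\to B'$ and $T\to J$ show that $H_1(Y,\bZ)\to H_1(T,\bZ)$ is an isomorphism. So $Y\to T$ is the Albanese map of $Y$. By functoriality $G$ acts compatibly on $T$ and $J$, and $X$ is of type (C).

A K3 surface has trivial $\Aut^0$, so in the remaining cases $Y=S\times B'$ with $S$ a K3 surface. The projection to $B'$ is $G$-equivariant; when $\kappa=0$, this is because it is the Albanese map. As $\Aut(S)$ is discrete, the action is diagonal. The space $H^0(Y,\Omega_Y^2)$ is spanned by the symplectic form $\sigma_S$ of $S$. A non-zero $2$-form $\sigma$ on $X$ therefore pulls back to $\sigma_S$ after rescaling, and $\sigma_S$ is $G$-invariant.

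Since $X$ is not algebraic, the algebraic dimension $a(S)$ is $0$ or $1$. If $a(S)=0$, then $X$ is of type (B). If $a(S)=1$, the algebraic reduction $S\to\bP^1$ is a $G$-equivariant elliptic fibration contracting all curves of $S$~\cite{BHPV}. It induces a fibration $X\to\bP^1/G$ contracting all curves of $X$. For a local coordinate $z$ on $\bP^1/G$, the equation $\iota_v\sigma_S=dz$ has a unique solution $v$ on the corresponding open subset of $S$. This field is $G$-invariant. Viewed on $S\times B'$, it descends to a solution of~\eqref{eq-ham} on $X$. So $X$ is of type (A).
\end{proof}

\section{Algebraic approximations which are trivial along curves}\label{sec-approx}

\subsection{Fibrations over a curve}

\begin{pro}\label{pro-A}
If $X$ is of type \textup{(A)}, then it has an algebraic approximation which is trivial along curves.
\end{pro}

\begin{proof}
Let $\omega$ be a K\"ahler form on $\hat X$. We identify $H^2(\hat X,\cO_{\hat X})$ with the dual of $H^0(\hat X,\Omega^2_{\hat X})$ through the perfect pairing $(\beta,\tau)\mapsto\int\beta\wedge\tau\wedge\omega$.

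Let $\sigma,b,z,v$ be as in~\eqref{eq-ham}, with $v$ defined over a disc $D\subset B^\circ$ centered at $b$. The field $v$ is vertical, because $dz(v)=\sigma(v,v)=0$. Regard $v/z$ as a \v{C}ech $1$-cocycle for the cover of $\hat X$ by $f^{-1}(D)$ and $\hat X\setminus X_b$. Up to sign, its class in $H^1(\hat X,T_{\hat X})$ is represented by $\bar\partial\chi\otimes v/z$, where $\chi$ is a smooth function with compact support in $D$, equal to $1$ near $b$. Contracting with $\omega$ gives, up to sign, the linear form
$$\ell(\tau)=\int_{\hat X}\frac{\bar\partial\chi}{z}\wedge\iota_v\omega\wedge\tau\wedge\omega,\qquad\tau\in H^0(\hat X,\Omega^2_{\hat X}).$$
The form $\bar\partial\chi\wedge\sigma\wedge\omega^2$ has degree $7$, so it vanishes. Applying $\iota_v$ to it yields
$$\bar\partial\chi\wedge dz\wedge\omega^2+2\,\bar\partial\chi\wedge\iota_v\omega\wedge\sigma\wedge\omega=0.$$
All smooth fibers have the same volume, so Cauchy's formula gives
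\begin{equation}\label{eq-res}
\ell(\sigma)=-\frac12\int_D\bar\partial\chi\wedge\frac{dz}{z}\cdot\int_{X_b}\omega^2=\pi i\int_{X_b}\omega^2\neq0 .
\end{equation}

We now choose data $(b_j,z_j,v_j)$, with linear forms $\ell_j$, one after another. At each step we take $\sigma\neq0$ in the kernel of the previous $\ell_j$, and $b$ different from the previous $b_j$. By~\eqref{eq-res}, after $r=h^{2,0}(\hat X)$ steps the $\ell_j$ form a basis of $H^2(\hat X,\cO_{\hat X})$. Shrink the discs $D_j$ so that they are disjoint; this does not change the classes.

As the fibers are compact, the flow of $v_j$ exists for all complex times. Glue the spaces $f^{-1}(D_j)\times\bC^r$ to $f^{-1}(B\setminus\{b_1,\dots,b_r\})\times\bC^r$ by the automorphisms
$$(x,t)\mapsto\Big(\exp\Big(\frac{t_j}{z_j}\,v_j\Big)(x),\,t\Big)$$
of $f^{-1}(D_j\setminus\{b_j\})\times\bC^r$. There is no cocycle condition to check. The resulting space $\cX$ is proper over $B\times\bC^r$, and is a deformation of $X$ which is a product over a neighborhood of each point of $B$. An analytic subset of $X$ of dimension $\le1$ lies over finitely many points of $B$, so $\cX$ is trivial along curves.

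The same gluing applied to $\hat X$ gives a deformation $\hat\cX$ with bimeromorphic morphisms $\hat\cX_t\to\cX_t$. Its Kodaira--Spencer map sends $\partial/\partial t_j$ to $\pm[v_j/z_j]$, whose contraction with $[\omega]$ is $\pm\ell_j$. By Theorem~\ref{thm-green}, $\hat\cX$ is an algebraic approximation, and therefore so is $\cX$.
\end{proof}

\subsection{K3 surfaces of algebraic dimension zero}

As in~\cite{L1}, we deform $S$ so that its curve classes remain of type $(1,1)$. Triviality near the curves comes from a holomorphic version of Moser's argument~\cite{Mo}.

\begin{pro}\label{pro-B}
If $X$ is of type \textup{(B)}, then it has an algebraic approximation which is trivial along curves.
\end{pro}

\begin{proof}
It suffices to find a $G$-equivariant algebraic approximation $\pi:\cS\to\Delta$ of $S$ which is trivial along curves. Indeed, a curve in $S\times B'$ projects to a set of dimension $\le 1$ in $S$, so Lemma~\ref{lem-flow}.ii) then applies to $\cS\times B'$.

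If $L$ were a non-trivial line bundle on $S$ with $L^2\geq0$, then $L$ or $L^{-1}$ would have two independent sections by Riemann--Roch, contradicting $a(S)=0$. So $\mathrm{NS}(S)$ is negative definite. No non-zero divisor is principal, so the intersection matrix of every curve is negative definite too.

Let $\omega$ be a $G$-invariant K\"ahler class, and $e$ its orthogonal projection to $\mathrm{NS}(S)^\perp\subset H^2(S,\bR)$. Then $e$ is $G$-invariant and of type $(1,1)$, and $e\cdot\omega=e^2\ge\omega^2>0$. Let $\sigma$ be the class of the symplectic form, and set
$$\sigma_t=\sigma+te-t^2\frac{e^2}{2\,\sigma\cdot\bar\sigma}\,\bar\sigma .$$
These classes are $G$-invariant and satisfy $\sigma_t^2=0$. By the local Torelli theorem~\cite[Chapter VIII]{BHPV}, the period map identifies the base of the universal deformation of $S$ with the germ at $[\sigma]$ of the quadric $\{x^2=0\}\subset\bP(H^2(S,\bC))$. This identification is $G$-equivariant. So the $\sigma_t$ are the periods of a $G$-equivariant deformation $\pi:\cS\to\Delta$ over a disc.

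The function $\sigma_t\cdot\omega=te^2$ has a simple zero at $0$. For a rational class $\omega'$ close to $\omega$, the function $\sigma_t\cdot\omega'$ therefore vanishes at some $t$ close to $0$. On this fiber $\omega'$ is a rational $(1,1)$-class of positive square, so the fiber is projective. Hence $\pi$ is an algebraic approximation.

By Lemma~\ref{lem-flow}.i), it remains to lift $\partial/\partial t$ near a connected curve $Z\subset S$. Below, cohomology on $Z$ is that of the topological restriction of sheaves on $\cS$, so that sections are germs along $Z$.

By Grauert's criterion, there is a contraction $\nu:S\to S'$ of $Z$ to a normal point $p$. We have $R^1\nu_*\cO_S\simeq R^1\nu_*K_S=0$ by Grauert--Riemenschneider vanishing. Theorem~\ref{thm-down} extends $\nu$ to $\tilde\nu:\cS\to\cS'$. By the same vanishing, multiplication by $t$ is surjective on the coherent sheaf $R^1\tilde\nu_*\cO_\cS$. Nakayama's lemma gives
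\begin{equation}\label{eq-van}
H^1(Z,\cO_\cS)=(R^1\tilde\nu_*\cO_\cS)_p=0 .
\end{equation}

Let $\Sigma\in H^0(\cS,\Omega^2_{\cS/\Delta})$ be the relative symplectic form with classes $\sigma_t$, and let $\mathcal{F}$ be the sheaf of closed relative $1$-forms. The relative Poincar\'e lemma gives exact sequences
$$0\to\mathcal{F}\to\Omega^1_{\cS/\Delta}\to\Omega^2_{\cS/\Delta}\to0,\qquad 0\to\pi^{-1}\cO_\Delta\to\cO_\cS\to\mathcal{F}\to0 .$$
The obstruction to finding a relative primitive of $\Sigma$ near $Z$ lies in $H^1(Z,\mathcal{F})$. By~\eqref{eq-van}, this group injects into $H^2(Z,\pi^{-1}\cO_\Delta)=H^2(Z,\bC)\otimes\cO_{\Delta,0}$. Up to sign, the image of the obstruction is given by the periods $\sigma_t\cdot[Z_i]$ on the components $Z_i$ of $Z$. These vanish by the choice of $e$, so a relative primitive exists.

By~\eqref{eq-van} and the sequence $0\to\cO_\cS\,dt\to\Omega^1_\cS\to\Omega^1_{\cS/\Delta}\to0$, this primitive lifts to a holomorphic $1$-form $\lambda$ near $Z$ in $\cS$. The $2$-form $d\lambda$ is symplectic on the fibers of $\pi$. Its kernel is thus a holomorphic line field transverse to them, which provides the lift of $\partial/\partial t$.
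\end{proof}

\subsection{Tori and torus bundles}

\begin{pro}\label{pro-C}
If $X$ is of type \textup{(C)}, then it has an algebraic approximation which is trivial along curves.
\end{pro}

\begin{proof}
Write $T=V/\Lambda$ and $J=T/K$. Let $A\subset T$ be the sum of all subtori which are abelian varieties; it is itself an abelian variety. Every irreducible curve in $T$ lies in a coset of $A$, by the universal property of the Jacobian of its normalization. Let $V_A,V_K\subset V$ be the Lie algebras of $A$ and $K$, and let $V_0=V_A\cap V_K$. The group $G$ acts on $T$ by affine maps. Their linear parts define an action on $V$ preserving $\Lambda$, $V_A$ and $V_K$. The word \emph{rational} refers to $\Lambda\otimes\bQ$.

\smallskip
\emph{The family.} Let $\Phi$ be the complex vector space of $G$-equivariant $\bR$-linear maps $\varphi:V\to V_K$ which vanish on $V_A$. For $\varphi$ in a small ball $\Delta\subset\Phi$, set $\psi=1+\varphi$ and $T_\varphi=V/\psi(\Lambda)$. These tori form a holomorphic family $\cT\to\Delta$. Since $\psi\equiv1$ modulo $V_K$, the projection $V\to V/V_K$ induces a map $\cT\to J$, which is submersive on each $T_\varphi$.

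If $x\mapsto g(x)+\tau$ lifts the action of an element of $G$ to $V$, with $g$ linear, then its conjugate by $\psi$ is $x\mapsto g(x)+\psi(\tau)$. This is holomorphic in $(x,\varphi)$. So $G$ acts on $\cT$, compatibly with its action on $J$. Thus $\cY=\cT\times_JB'$ is a $G$-equivariant deformation of $Y=T\times_JB'$. By Lemma~\ref{lem-flow}.ii), it is enough to show that $\cY$ is trivial along curves and is an algebraic approximation.

\smallskip
\emph{Triviality along curves.} As $\psi$ is the identity on $\Lambda_A=\Lambda\cap V_A$, we have a natural local biholomorphism
$$(V/\Lambda_A)\times\Delta\to\cT$$
over $J\times\Delta$. For $x\in V$, it is injective on the compact set $\big((x+V_A)/\Lambda_A\big)\times\{0\}$, hence on a neighborhood of this set. So $\cT$ is trivial near each coset of $A$, compatibly with the map to $J$. It follows that $\cY$ is trivial near the preimage in $Y$ of each coset. These preimages are disjoint, and finitely many of them cover any analytic subset of $Y$ of dimension $\le 1$. We conclude by Lemma~\ref{lem-flow}.i).

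\smallskip
\emph{Algebraic members.} Since $\cY_\varphi\subset T_\varphi\times B'$, we need only find arbitrarily small $\varphi$ for which $T_\varphi$ is an abelian variety. We first make the subtorus $K$ algebraic, then split it off up to isogeny.

Fix a $G$-invariant polarization of $A$. Extend its restriction to $V_0$ to a $G$-invariant constant K\"ahler form $\omega$ on $V_K$. Consider the map $u\mapsto u^*\omega$ between the real affine spaces
$$\{u\in\mathrm{End}_\bR(V_K)^G:\ u|_{V_0}=1\}\longrightarrow\{\omega'\in(\textstyle\bigwedge^2_\bR V_K^\vee)^G:\ \omega'|_{V_0}=\omega|_{V_0}\}.$$
It is a submersion at $u=1$. Indeed, let $\beta$ be an invariant alternating form whose restriction to $V_0$ is zero, and let $q:V_K\to V_0$ be an equivariant projection. The formula
$$\omega(\dot ux,y)=\tfrac12\,\beta(x-qx,\,y+qy)$$
defines an equivariant endomorphism $\dot u$ vanishing on $V_0$, and it satisfies $\omega(\dot ux,y)+\omega(x,\dot uy)=\beta(x,y)$. The target is defined over $\bQ$, so there exist $u$ arbitrarily close to $1$ with $u^*\omega$ rational. For such $u$, the torus $K'=V_K/u(\Lambda\cap V_K)$ is an abelian variety, polarized by a multiple of $\omega$.

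The orthogonal projection $V_A\to V_0$ for the polarization of $A$, together with the identity of $V_K$, defines a map $V_A+V_K\to V_K$. This map is equivariant, rational and $\bC$-linear. Choose an equivariant $\bC$-linear extension $c:V\to V_K$. The equivariant $\bR$-linear extensions form an affine space defined over $\bQ$, so there is a rational one, $c'$, arbitrarily close to $c$. Set
$$\varphi=u\circ c'-c .$$
On $V_A$, the maps $c$ and $c'$ agree and take values in $V_0$. Hence $\varphi\in\Phi$, and $\varphi$ is as small as we wish. As $c$ is the identity on $V_K$, we have $c\circ\psi=u\circ c'$. So the $\bC$-linear isomorphism
$$V\to V_K\oplus V/V_K,\qquad x\mapsto(c(x),\,x\bmod V_K)$$
sends $\psi(\lambda)$ to $(u(c'(\lambda)),\,\lambda\bmod V_K)$ for every $\lambda\in\Lambda$. Since $c'$ is rational, an integer multiple of this isomorphism induces an isogeny $T_\varphi\to K'\times J$. Hence $T_\varphi$ is an abelian variety.
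\end{proof}

\section{Algebraic approximations of K\"ahler threefolds}\label{sec-concl}

\begin{proof}[Proof of Theorem~\ref{thm-pair}]
Let $X$ be any minimal model of $M$. One exists by Theorem~\ref{thm-mmp}, and it is $\bQ$-factorial and terminal. If $X$ is algebraic, take the constant deformation. Otherwise $X$ is of type (A), (B) or (C) by Proposition~\ref{pro-types}. Proposition~\ref{pro-A}, \ref{pro-B} or~\ref{pro-C} then gives an algebraic approximation which is trivial along curves. It is also locally trivial, as noted in Section~\ref{ssec-term}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Combine Theorem~\ref{thm-pair} with Lemma~\ref{lem-bim}.
\end{proof}

\begin{rem}\label{rem-proj}
In Theorem~\ref{thm-pair}, the algebraic fibers close to $X$ are even projective. They have rational singularities by local triviality. Small deformations of a compact K\"ahler variety with rational singularities are K\"ahler~\cite[Proposition 5]{N1}, and a K\"ahler Moishezon variety with rational singularities is projective~\cite[Theorem 1.6]{N2}.
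\end{rem}

\end{document}
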